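# Spectrum of cones of projective hypersurfaces with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the spectrum of the cone over any projective hypersurface, reduced or not, as the spectrum in the smooth case minus a contribution of the vanishing cycles along the singular locus. We evaluate this contribution when the singular locus has dimension at most one. The result is a finite sum of explicit terms for all plane curves and for all reduced surfaces in $\mathbb P^3$. We then determine when the spectrum can be recovered by counting singularities. Local spectra suffice in dimension zero but not in dimension one. Analytic types suffice in dimension one but not in dimension two.

## Introduction

One would like to read off the spectrum of a homogeneous polynomial from the singularities of the projective hypersurface it defines. Let $f$ be a homogeneous polynomial of degree $d>0$ defining $Z\subset Y:=\mathbb P^n$. Let $\mathrm{Sp}_f=\sum_\alpha n_{f,\alpha}t^\alpha$ be its spectrum at the origin, see Section 1. Only exponents in $\frac1d\mathbb Z$ occur. Let $\Sigma$ be the singular set of the scheme $Z$, so that $\Sigma$ contains the multiple components. Put
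$$\mathbf e(\alpha):=e^{2\pi\sqrt{-1}\alpha},\qquad \omega:=t^{1/d}+\dots+t^{(d-1)/d},\qquad \sum_i\gamma_i\,t^{i/d}:=\omega^{n+1},$$
and write $\{\alpha\}$ for the fractional part of $\alpha$.

Jung, Saito and Yoon [JSY] computed $\mathrm{Sp}_f$ in two cases. In the first, $Z$ is a multiple of a hypersurface with isolated singularities. In the second, $n=2$ and the singularities of $Z_{\rm red}$ are semi-weighted-homogeneous. Our first theorem makes no assumption on $Z$.

Take general linear forms $\ell_1,\dots,\ell_n$, and set $Y_k:=\{\ell_1=\dots=\ell_k=0\}$. For $k\in[0,n-1]$, consider the function $h_k:=f/\ell_{k+1}^d$ on $A_k:=Y_k\setminus Y_{k+1}\cong\mathbb C^{n-k}$. Let $S_k$ be the spectrum of $H^\bullet(Z\cap A_k,\varphi_{h_k}\mathbb Q)$, normalized as for a singularity in $n-k$ variables, see (1.1). It vanishes for $k>\dim\Sigma$. Define
$$\mathrm{Sp}_Z=\sum_\alpha m_\alpha t^\alpha:=\sum_k\omega^kS_k .$$

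**Theorem 1.** *For any $f$ and any integer $i$, we have*
$$n_{f,\frac id}=\gamma_i-\sum_{\frac id-1\le\alpha<\frac id}m_\alpha. \tag{1}$$

If $\Sigma$ is finite, $\mathrm{Sp}_Z$ is the sum of the local spectra $\mathrm{Sp}_{Z,x}$, and (1) is the first formula of [JSY, Theorem 1].

Suppose next that $\dim\Sigma\le1$. Let $\Sigma_k$ be the one-dimensional components of $\Sigma$, of degree $d_k$ and geometric genus $g_k$. Let $\sum_\alpha\mu_{k,\alpha}t^\alpha$ be the spectrum of the transversal singularity at a general point of $\Sigma_k$. The transversal vanishing cohomology groups form a variation of mixed Hodge structure $V_k$ on a dense open subset of $\Sigma_k$. Its Hodge bundles are
$$V_{k,\alpha}:=\mathrm{Gr}_F^{\lfloor n-1-\alpha\rfloor}(V_k)_{\mathbf e(-\alpha)},\qquad \operatorname{rank}V_{k,\alpha}=\mu_{k,\alpha}.$$
Let $\delta_{k,\alpha}\in\mathbb Q$ be the parabolic degree of $V_{k,\alpha}$, see Section 2.

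Let $B$ be a local branch of $\Sigma_k$ at a point $x$, and put $\mu_{B,\alpha}:=\mu_{k,\alpha}$. The semisimple part of the monodromy of $V_k$ around $x$ in $B$ (the *vertical monodromy*) acts on the limit of $V_{k,\alpha}$. Write its eigenvalues as $\mathbf e(\varepsilon)$ with $\varepsilon\in[0,1)$, and let $\varepsilon_{B,\alpha}$ be the sum of these $\mu_{B,\alpha}$ numbers. Set
$$\Lambda_{Z,x}:=\mathrm{Sp}_{Z,x}+\sum_{B}\sum_\alpha\bigl(t\,\mu_{B,\alpha}+(1-t)\,\varepsilon_{B,\alpha}\bigr)t^\alpha,$$
where $B$ runs over the branches of $\Sigma$ at $x$. This vanishes for all but finitely many $x\in\Sigma$.

**Theorem 2.** *If $\dim\Sigma\le1$, then*
$$\begin{aligned}\mathrm{Sp}_Z=\sum_{x\in\Sigma}\Lambda_{Z,x}&+\sum_{k,\alpha}\mu_{k,\alpha}\Bigl(d_k\bigl(1+\omega-(1-t)\{d\alpha\}\bigr)+(g_k-1)(1+t)\Bigr)t^\alpha\\&+(1-t)\sum_{k,\alpha}\delta_{k,\alpha}t^\alpha.\end{aligned}\tag{2}$$

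For plane curves, this removes the assumption on the singularities made in [JSY, Theorem 2].

**Corollary 1.** *Let $Z$ be any plane curve, with multiplicity $a_k$ along $\Sigma_k$. Then $\mu_{k,\alpha}=1$ for $\alpha\in(0,1)\cap\frac1{a_k}\mathbb Z$, and $\mu_{k,\alpha}=0$ otherwise. For these $\alpha$ and any branch $B$ of $\Sigma_k$ at $x$, we have*
$$\delta_{k,\alpha}=0,\qquad\varepsilon_{B,\alpha}=\{\alpha I_B\},\qquad I_B:=\sum_{B'\ne B}a_{B'}\,(B\cdot B')_x .$$
*Here $B'$ runs over the other branches of $Z_{\rm red}$ at $x$, and $a_{B'}$ is the multiplicity of $Z$ along $B'$.*

For reduced surfaces, $\delta_{k,\alpha}$ can be nonzero, but it is again a sum of local terms. Resolve $Z$ at the generic point of $\Sigma_k$. Over a point of a punctured branch $B$, this gives an embedded resolution of the transversal plane curve singularity. Let $E$ be an exceptional curve of multiplicity $N_E$ that meets $r\ge4$ other components of the total transform, of multiplicities $N_1,\dots,N_r$.

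After a ramified base change of some degree $\nu$, the $r$ intersection points define a map from the normalization of $B$ to $\overline M_{0,r}$. For $J\subset[1,r]$ with $2\le|J|\le r-2$, let $\kappa_{B,E,J}$ be its order of contact with the boundary divisor $\Delta_J=\Delta_{J^c}$, divided by $\nu$. Put $N_J:=\sum_{j\in J}N_j$ and $b(s):=\{s\}(1-\{s\})$.

**Corollary 2.** *Let $Z\subset\mathbb P^3$ be any reduced surface. Then $\delta_{k,1}=0$, and for $\alpha\in(0,1)$ we have*
$$\delta_{k,\alpha}=-\delta_{k,\alpha+1}=\sum_{B,E,J}\kappa_{B,E,J}\Bigl(\frac{(r-|J|)(r-|J|-1)}{2(r-1)(r-2)}\sum_{j\in J}b(\alpha N_j)-\frac{b(\alpha N_J)}4\Bigr).\tag{3}$$
*Here $B$ runs over the local branches of $\Sigma_k$, and $E$ over the curves as above with $\alpha N_E\in\mathbb Z$. Only finitely many terms are nonzero.*

When $\Sigma$ is finite, $\mathrm{Sp}_f$ depends only on $n$, $d$ and the number of singular points of each type. In general, the natural way to count singular points is by Euler characteristics.

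Call a *local invariant* any function $\iota$, with values in an abelian group, on analytic isomorphism classes of singular hypersurface germs. We say that hypersurfaces $Z,Z'\subset\mathbb P^n$ of the same degree, defined by $f,f'$, are *numerically equisingular* if
$$\int_{\Sigma\cap Y_k}\iota(Z,x)\,d\chi=\int_{\Sigma'\cap Y_k}\iota(Z',x)\,d\chi\qquad(k\ge0,\ Y_k\text{ general})\tag{4}$$
for every local invariant that is constructible on both $\Sigma$ and $\Sigma'$. We say that they are *numerically isospectral* if (4) holds for those $\iota$ which are functions of the local spectrum. The latter condition implies $\mathrm{Sp}_f=\mathrm{Sp}_{f'}$ when the singular sets are finite. It always implies $\chi(Z)=\chi(Z')$, by [MSS1, Corollary 2].

**Theorem 3.**

(i) *If $Z,Z'$ are numerically equisingular and their singular sets have dimension at most one, then $\mathrm{Sp}_f=\mathrm{Sp}_{f'}$.*

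(ii) *There are numerically isospectral plane curves with $\mathrm{Sp}_f\ne\mathrm{Sp}_{f'}$.*

(iii) *There are numerically equisingular hypersurfaces of degree $48$ in $\mathbb P^{18}$ with two-dimensional singular sets and $\mathrm{Sp}_f\ne\mathrm{Sp}_{f'}$.*

**Remark 1.** By (iii), the global cohomology groups in Theorem 1 cannot be replaced by Euler integrals of any local invariants once two-dimensional singular sets are allowed. For $\dim\Sigma=1$ and $n\ge4$, we give $\delta_{k,\alpha}$ only as a degree or as a curvature integral. It vanishes if no two distinct transversal spectral numbers differ by an integer, for example if the transversal singularity is simple.

**Remark 2.** The closest predecessor of Theorem 1 for non-isolated singularities is [MSS1, Theorem 1]. There, iterated hyperplane sections weighted by powers of $\omega$ compute the Hirzebruch–Milnor class of $Z$. Its degree zero part corresponds to the integral exponents in (1). The same paper points out that local system monodromies are needed besides local spectra, and Theorem 3 (ii) confirms this for cones.

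Our recursion (4.3) has the shape of Steenbrink's formula for $f+\ell^N$, see [St2], [Sa2], and [GLM] for arbitrary singular sets and $N\gg0$. Here we need the borderline value $N=d$. We prove it by a calculation of degrees of Hodge bundles of the kind used in [DS].

**Remark 3.** The spectrum of a cone can also be expressed through sheaf cohomology on a global embedded resolution, see [Es], [LNP]. This was made explicit for hyperplane arrangements in [BS], and for curves with ordinary singularities in [Y].

Part 1 fixes conventions and collects facts about variations on curves. Part 2 contains the proofs, and Part 3 works out three examples.

# Part 1. Preliminaries

Throughout we use mixed Hodge modules [Sa1], together with their eigenspaces under automorphisms of finite order.

## 1. Spectrum

For a graded vector space $H^\bullet$ with a Hodge filtration, put
$$[H^\bullet]:=\sum_{j,p}(-1)^j\dim\mathrm{Gr}_F^pH^j\;t^{-p}.$$
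A Tate twist $(-1)$ multiplies this by $t^{-1}$. If the semisimple part $T_s$ of a monodromy $T$ acts on $H^\bullet$, the *spectrum of $H^\bullet$ normalized for $N$ variables* is
$$(-t)^{N-1}\sum_{\beta\in(0,1]}t^\beta\,[H^\bullet_{\mathbf e(-\beta)}].\tag{1.1}$$
For the reduced cohomology of the Milnor fiber of a germ in $N$ variables, this is the spectrum of [JSY, §1]. The functors $\psi,\varphi$ are not shifted, so the stalks of $\varphi_h\mathbb Q$ are the reduced cohomology groups of Milnor fibers. Monodromies are those of local systems.

For a weighted homogeneous polynomial with positive weights, one may compute the spectrum on the affine Milnor fiber. For our $f$, let $F_f:=\{f=1\}$ and $\beta\in(0,1]\cap\frac1d\mathbb Z$. There is a filtered isomorphism
$$H^\bullet(F_f)_{\mathbf e(-\beta)}=H^\bullet(Y\setminus Z,L_\beta),\tag{1.2}$$
see [BS], [JSY, §2]. Here $L_\beta$ is the rank one local system whose connection on a chart $\{\ell\ne0\}$ is $\mathcal O\cdot(f/\ell^d)^{-\beta}$.

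## 2. Variations on curves

Let $C$ be a smooth projective curve of genus $g$, and $S\subset C$ a finite set. Let $V$ be an eigenspace of an admissible variation of mixed Hodge structure on $C\setminus S$. A residue $\rho$ corresponds to the local monodromy eigenvalue $\mathbf e(-\rho)$.

At each point of $S$, extend $V$ either by $Rj_*$ or by zero. Let $\overline V$ be the Deligne extension with residues in $[0,1)$ at points of the first kind, and in $(0,1]$ at points of the second kind. The logarithmic de Rham complex of $\overline V$ computes the cohomology $H^\bullet$ of this extension together with its Hodge filtration, see [Sa1, 3.11]. With $r_p:=\operatorname{rank}\mathrm{Gr}_F^pV$, the Riemann–Roch theorem gives
$$[H^\bullet]=\sum_pt^{-p}\Bigl((1-t^{-1})\bigl(\deg\mathrm{Gr}_F^p\overline V+(1-g)r_p\bigr)-t^{-1}(2g-2+|S|)\,r_p\Bigr).\tag{2.1}$$

The *parabolic degree* of $\mathrm{Gr}_F^pV$ is $\deg\mathrm{Gr}_F^p\overline V$ plus the sum of the residues belonging to $\mathrm{Gr}_F^p$ of the limits at the points of $S$. It does not depend on the intervals chosen for the residues. It is additive for the weight filtration, and is multiplied by the degree under finite base change. Its sum over $p$ is zero by the residue theorem.

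On each $\mathrm{Gr}^W_wV$, project the flat connection to the summand of type $(p,w-p)$. This gives the Chern connection of the Hodge metric, for any polarization. Let $\theta$ be the sum over $w$ of the first Chern forms. Then $\theta$ is real analytic and integrable, and
$$\text{parabolic degree of }\mathrm{Gr}_F^pV=\int_{C\setminus S}\theta .\tag{2.2}$$
See [Pe], [Ko] for unipotent local monodromies. The general case follows by base change.

Let $c$ be the coordinate of $\mathbb C^*$, and $K_\beta$ the local system of type $(0,0)$ with connection $\mathcal O\cdot c^{-\beta}$.

**Lemma 2.1.** *Let $\mathcal N$ be a bounded complex of mixed Hodge modules on $\mathbb C^*$, and put $E(\beta):=[H^\bullet(\mathbb C^*,\mathcal N\otimes K_\beta)]$. Let $\Psi^0_\alpha$ and $\Psi^\infty_\alpha$ be the classes $[\,\cdot\,]$ of the $\mathbf e(-\alpha)$-eigenspaces of its limits at $0$ and $\infty$. In both cases the monodromy is taken counterclockwise in $c$. Then for rational $\beta\in(0,1]$,*
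$$E(\beta)-E(0)=(1-t^{-1})\Bigl(\sum_{0<\alpha\le\beta}\Psi^\infty_\alpha-\sum_{0\le\alpha<\beta}\Psi^0_\alpha\Bigr).$$

*Proof.* Both sides are additive in $\mathcal N$ and vanish if $\mathcal N$ has finite support. So we may assume $\mathcal N=Rj_*V$ for a variation $V$ on a dense open subset. In (2.1), only the degrees depend on $\beta$.

At $0$, a residue $\alpha\in[0,1)$ becomes $\alpha-\beta$. If $\alpha<\beta$, the corresponding generator must be multiplied by $c$, which lowers the degree by one.

At $\infty$, the residues are $1-\alpha$ with $\alpha\in(0,1]$, and they become $1-\alpha+\beta$. If $\alpha\le\beta$, the generator must be divided by the local coordinate, which raises the degree by one. Nothing changes at the other points. ∎

## 3. Transversal singularities

Assume $\dim\Sigma\le1$. Choose a finite set $P\subset\Sigma$ containing the isolated and singular points of $\Sigma$, such that the components of $\Sigma\setminus P$ are strata of a Whitney stratification of $Z$. The general hyperplane $Y_1$ avoids $P$ and is transversal to $\Sigma$. On $\Sigma_k^\circ:=\Sigma_k\setminus(P\cup Y_1)$ we have
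$$\varphi_{h_0}\mathbb Q|_{\Sigma_k^\circ}=V_k[2-n].$$
The fiber of $V_k$ at $x$ is the vanishing cohomology of any transversal slice through $x$, see [DMST]. So $\mathrm{Sp}_{Z,x}=-t\sum_\alpha\mu_{k,\alpha}t^\alpha$ for $x\in\Sigma_k\setminus P$, and hence $\Lambda_{Z,x}=0$ at such points.

We need two facts about multiplying a defining function $h$ by a nonvanishing function $u$.

(a) Suppose $u$ has winding number $w$ along a loop in $\Sigma\setminus P$. Then passing from $h$ to $uh$ multiplies the monodromy along this loop by $T^{-w}$. Indeed, $\{uh=c\}=\{h=c/u\}$.

(b) A unit $u$ defined near a point $x$ has roots of every order there. So the coverings $\{z^N=h\}$ and $\{z^N=uh\}$ are equivariantly isomorphic near $x$. By the weight spectral sequence of [St1], the graded variation $\mathrm{Gr}^WV_k$ with its action of $T_s$ is unchanged near $x$.

By (b), $\Lambda_{Z,x}$ depends only on the analytic germ $(Z,x)$. For $x\in\Sigma_k^\circ$, the same holds for the isomorphism class of the graded $\mathbb Q$-Hodge structure $\mathrm{Gr}^W(V_k)_x$ with its action of $T_s$.

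# Part 2. Proof of the main theorems

Sections 4–6 establish the formulas, and Sections 7–9 treat the three parts of Theorem 3.

## 4. Proof of Theorem 1

Put $\ell:=\ell_1$, $A:=A_0$, $h:=h_0$, and let $f_1$ be the restriction of $f$ to $\{\ell=0\}$. We apply Lemma 2.1 to $\mathcal N:=(h_*\mathbb Q_A)|_{\mathbb C^*}$.

**Lemma 4.1.** *The limits of $\mathcal N$ at $0$ and $\infty$ are respectively $H^\bullet(Z\cap A,\psi_h\mathbb Q)$ and $H^\bullet(F_{f_1})$, compatibly with the Hodge filtrations and the monodromies.*

*Proof.* Let $\pi:\widetilde Y\to Y$ be an embedded resolution of $Z$ that is an isomorphism outside $Z$. By Bertini's theorem, $\pi^{-1}(Y_1)$ is smooth and has normal crossings with $\pi^{-1}(Z)$. Set
$$X:=\{\pi^*f=c\,\pi^*\ell^d\}\subset\widetilde Y\times\mathbb C,$$
and let $j:\pi^{-1}(A)\hookrightarrow X$ be the graph of $h\circ\pi$. This is an open embedding.

Nearby cycles commute with the proper direct images by $\pi$ and by $c:X\to\mathbb C$. So the first assertion follows if $\psi_cRj_*\mathbb Q\to Rj_*\psi_c\mathbb Q$ is an isomorphism. This can be checked on the underlying complexes. By duality, it means that $\psi_cj_!\mathbb Q$ has zero stalks at the points of $\{c=0\}$ lying over $Y_1$.

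Near such a point there are coordinates $y_1,\dots,y_{n-1},z$ on $\widetilde Y$ in which $X=\{y^m=cz^d\}$, with $y^m$ a nonconstant monomial. The stalk is the cohomology of $\{y^m=cz^d\}$ relative to its subset $\{z=0\}$, inside a small ball and for a fixed small $c\ne0$. Both sets are contracted to the origin by an action with positive weights. So the stalk vanishes.

For the second assertion, consider the closure $\{f=w^d\}\subset\mathbb P^{n+1}$ of $F_f$. Choose a Whitney stratification whose strata are the components of $F_f$ and subsets of $Z=\{f=w=0\}$. The hyperplane $\{\ell=0\}$ is transversal to the strata in $Z$ because $\ell$ is general. It is transversal to $F_f$ by the Euler relation for $f_1$. The same then holds for $\{\ell=sw\}$ with $|s|$ small.

By Thom's isotopy lemma, $\ell:F_f\to\mathbb C$ is a topological fibration near $0$. Its cohomology groups therefore form variations of mixed Hodge structure near $s=0$, with central fiber $H^\bullet(F_{f_1})$. For $s\neq0$, the map $x\mapsto x/s$ identifies the fiber over $s$ with $h^{-1}(s^{-d})$. Hence the limit at $c=\infty$ is $H^\bullet(F_{f_1})$. A counterclockwise turn of $c$ acts geometrically by multiplication by $\mathbf e(1/d)$, which is also the geometric monodromy of $f_1$. ∎

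In the following sums, $\alpha$ ranges over $(0,1]$. Put
$$\Phi_\alpha:=[H^\bullet(Z\cap A,\varphi_h\mathbb C)_{\mathbf e(-\alpha)}],\qquad G_\alpha:=[H^\bullet(F_{f_1})_{\mathbf e(-\alpha)}].$$
Lemma 4.1 gives $\Psi^\infty_\alpha=G_\alpha$, and $\Psi^0_\alpha=\Phi_\alpha$ for $\alpha<1$. Both limits have the same class $[\,\cdot\,]$ as the general fiber, so
$$\Psi_0^0=\sum_\alpha G_\alpha-\sum_{\alpha<1}\Phi_\alpha .$$

Let $i_Z:Z\cap A\hookrightarrow A$ be the inclusion. The local cohomology sequence and the triangle $i_Z^!\mathbb Q[1]\to\varphi_{h,1}\mathbb Q\to\psi_{h,1}\mathbb Q(-1)\to$ give
$$E(0)=[H^\bullet(A\setminus Z)]=1+\Phi_1-t^{-1}\Psi^0_0 .$$
Substituting these equalities in Lemma 2.1, we get
$$E(\beta)=1-\sum_{\alpha>\beta}G_\alpha-t^{-1}\sum_{\alpha\le\beta}G_\alpha+\sum_{\alpha\ge\beta}\Phi_\alpha+t^{-1}\sum_{\alpha<\beta}\Phi_\alpha.\tag{4.1}$$

Now let $\beta\in(0,1]\cap\frac1d\mathbb Z$. The projection formula gives $E(\beta)=[H^\bullet(A\setminus Z,L_\beta)]$. By (1.2) and the Gysin sequence for $Y_1\setminus Z\subset Y\setminus Z$,
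$$[H^\bullet(F_f)_{\mathbf e(-\beta)}]=E(\beta)+t^{-1}G_\beta .$$
Pass to reduced cohomology, setting $\widetilde G_1:=G_1-1$ and $\widetilde G_\alpha:=G_\alpha$ otherwise. For $\beta<1$ as well as $\beta=1$, we obtain
$$[\widetilde H^\bullet(F_f)_{\mathbf e(-\beta)}]=-\sum_{\alpha>\beta}\widetilde G_\alpha-t^{-1}\sum_{\alpha<\beta}\widetilde G_\alpha+\sum_{\alpha\ge\beta}\Phi_\alpha+t^{-1}\sum_{\alpha<\beta}\Phi_\alpha.\tag{4.2}$$

Define a linear operator by $\varrho(t^a):=\sum_{a<i/d\le a+1}t^{i/d}$ for $a\in\mathbb Q$. It commutes with multiplication by $t^{1/d}$. With $\beta$ ranging over $(0,1]\cap\frac1d\mathbb Z$, we have
$$\sum_{\beta>\alpha}t^\beta+\sum_{\beta\le\alpha}t^{\beta+1}=\varrho(t^\alpha),\qquad\sum_{\beta>\alpha}t^\beta+\sum_{\beta<\alpha}t^{\beta+1}=\omega\,t^\alpha\quad\text{if }d\alpha\in\mathbb Z.$$
Note that $\widetilde G_\alpha=0$ unless $d\alpha\in\mathbb Z$. Multiplying (4.2) by $(-t)^nt^\beta$ and summing over $\beta$ gives
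$$\mathrm{Sp}_f=\omega\,\mathrm{Sp}_{f_1}-\varrho(S_0).\tag{4.3}$$
The spectrum of $x^d$ in one variable is $\omega$. By induction on $n$, we conclude that $\mathrm{Sp}_f=\omega^{n+1}-\varrho(\mathrm{Sp}_Z)$, which is (1). ∎

## 5. Proof of Theorem 2

We have $\mathrm{Sp}_Z=S_0+\omega S_1$ and $S_1=\sum_{k,\alpha}d_k\mu_{k,\alpha}t^\alpha$.

Use the decomposition $\Sigma\cap A=P\sqcup\bigsqcup_k\Sigma_k^\circ$. It shows that $S_0$ is the sum of the $\mathrm{Sp}_{Z,x}$ for $x\in P$ and of one term for each $k$. This term comes from $V_k[2-n]$ on the normalization of $\Sigma_k$. The variation is extended by zero at the $b_k$ branches over $P$, and by $Rj_*$ at the $d_k$ points on $Y_1$. By (1.1) and (2.1), the term equals
$$\sum_\alpha\Bigl((1-t)D_{k,\alpha}+\bigl((g_k-1)(1+t)+b_k+d_k\bigr)\mu_{k,\alpha}\Bigr)t^\alpha,\tag{5.1}$$
where $D_{k,\alpha}$ is the degree of the corresponding Deligne extension of $V_{k,\alpha}$.

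At a branch $B$ over $P$, an eigenvalue $\mathbf e(\varepsilon)$ with $\varepsilon\in[0,1)$ has residue $1-\varepsilon\in(0,1]$.

At a point of $\Sigma_k\cap Y_1$ we have $h=z^{-d}h'$. Here $h'$ is a local defining function of $Z$, and $z$ restricts to a coordinate on $\Sigma_k$. The variation for $h'$ extends across this point. By Section 3 (a), the local monodromy of $V_k$ is therefore $T^d$. Its residue on $V_{k,\alpha}$ is $\{d\alpha\}\in[0,1)$.

Consequently
$$D_{k,\alpha}=\delta_{k,\alpha}-\sum_B(\mu_{k,\alpha}-\varepsilon_{B,\alpha})-d_k\mu_{k,\alpha}\{d\alpha\},$$
with $B$ running over the $b_k$ branches. Substituting this in (5.1) gives (2). ∎

## 6. Proof of Corollaries 1 and 2

For $n=2$ the transversal singularity is $y^{a_k}$. Its spectral numbers are the $j/a_k$ with $0<j<a_k$. Each eigenspace has rank one, so $\delta_{k,\alpha}=0$ by the residue theorem.

Write a local equation of $Z$ at $x$ as $u\,y^{a_k}$, where $y$ is a reduced equation of $B$. Along the punctured branch, $y$ is a normal coordinate, so the vertical monodromy of $y^{a_k}$ is trivial. The function $u$ has winding number $I_B$. By Section 3 (a), the vertical monodromy is $T^{-I_B}$, with eigenvalue $\mathbf e(\alpha I_B)$ on $V_{k,\alpha}$. This proves Corollary 1.

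For $n=3$ the transversal spectral numbers lie in $(0,2)$. So the residue theorem gives $\delta_{k,1}=0$ and $\delta_{k,\alpha}+\delta_{k,\alpha+1}=0$.

By [St1], the weight $0$ and weight $2$ parts of $V_k$ have types $(0,0)$ and $(1,1)$, so they do not contribute. Moreover
$$\mathrm{Gr}^W_1V_k=\bigoplus_EH^1(\widetilde E),$$
where $\widetilde E\to E\cong\mathbb P^1$ is the normalized cyclic covering $w^{N_E}=\prod_j(z-z_j)^{N_j}$, and $T_s$ acts by a generator of the covering group. Curves $E$ with $r\le3$ have no moduli and contribute zero by (2.2).

After a finite base change, we may assume that all the curves $E$ and their marked points are labelled, and that the families $\widetilde E$ have semistable reduction. The contribution of $E$ is then the degree of an eigenbundle of the Hodge bundle. For $\alpha N_E\in\mathbb Z$, its first Chern class on $\overline M_{0,r}$ is
$$\frac12\sum_jb(\alpha N_j)\,\psi_j-\frac14\sum_Jb(\alpha N_J)\,\Delta_J.\tag{6.1}$$
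Here the $\psi_j$ are the cotangent classes, and each boundary divisor occurs twice in the last sum. This is the genus zero case of Chiodo's formula [Ch] in degree one, see also [Fe]. It is unchanged under $\alpha\mapsto-\alpha$, so the sign convention for the action plays no role.

Averaging the relation $\psi_j=\sum_{j\in J;\ j',j''\notin J}\Delta_J$ over the pairs $j',j''$ gives
$$\psi_j=\sum_{J\ni j}\frac{(r-|J|)(r-|J|-1)}{(r-1)(r-2)}\,\Delta_J .$$
Insert this in (6.1), take degrees, and divide by the degree of the base change. This yields (3). ∎

## 7. Proof of the first part of Theorem 3

Apply (4) to the local invariants $\Lambda_{Z,x}$ and $\sum_{B,\alpha}\mu_{B,\alpha}t^\alpha$. It follows that
$$\sum_x\Lambda_{Z,x},\qquad\sum_k(2-2g_k)\mu_{k,\alpha},\qquad\sum_kd_k\mu_{k,\alpha}$$
are the same for $Z$ and $Z'$. By Theorems 1 and 2, it remains to compare $\sum_k\delta_{k,\alpha}$. Fix $\alpha$, and let $\theta$ be the form in (2.2) for $V_{k,\alpha}$.

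Let $C_1,C_2$ be any two of the curves $\Sigma_k^\circ$, each belonging to $Z$ or to $Z'$. Let $R\subset C_1\times C_2$ be the set of pairs of points of the same analytic type.

The set $R_m$ of pairs whose germs are isomorphic modulo the $m$-th powers of the maximal ideals is constructible. By strong approximation [Ar], $R=\bigcap_mR_m$. The Zariski closures of the $R_m$ stabilize to a closed set $\overline R$. Thus $\overline R\setminus R$ lies in a countable union of nowhere dense closed subsets of $\overline R$.

We claim:

$(*)$ *If an irreducible curve $\Gamma\subset C_1\times C_2$ contains uncountably many points of $R$, then $\mathrm{pr}_1^*\theta=\mathrm{pr}_2^*\theta$ on $\Gamma$.*

Take a disk in the smooth part of $\Gamma$ containing uncountably many such points. On this disk there are only countably many $T_s$-equivariant isomorphisms between the two graded $\mathbb Q$-local systems. By Section 3 (b), at each point of $R$ one of them respects the Hodge filtrations. Each does so on a closed analytic subset, so one of them does so on the whole disk. The two forms then agree on the disk, and $(*)$ follows by analyticity.

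Suppose some type occurs uncountably often on $C_1$. Since the fibers of $R_m$ are constructible, this type occurs at all but countably many points of $C_1$. Also $\theta=0$ on $C_1$, by $(*)$ applied to $C_1\times\{\mathrm{pt}\}$.

Discard all such curves, and let $C$, $C'$ be the unions of the remaining ones for $Z$, $Z'$. Only countably many types occur on $\Sigma\setminus C$ and $\Sigma'\setminus C'$.

For two remaining curves, $\overline R$ has no two-dimensional component and no horizontal or vertical component, since any of these would produce a type occurring uncountably often. So the projections of $\overline R$ have finite fibers, and $\overline R\setminus R$ is countable.

Hence, with countably many exceptions, each type occurring on $C$ or $C'$ occurs only there, and finitely many times. Applying (4) with $k=0$ to its indicator function, we see that it occurs the same number $\nu\ge1$ of times on $C$ and on $C'$.

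Let $\Gamma\subset C\times C'$ be the union of the one-dimensional components of the sets $\overline R$. Outside a countable subset of $\Gamma$, the fibers of both projections through a point have cardinality $\nu$, and $\nu$ is constant on each component. By $(*)$,
$$\int_C\theta=\int_\Gamma\nu^{-1}\mathrm{pr}_1^*\theta=\int_\Gamma\nu^{-1}\mathrm{pr}_2^*\theta=\int_{C'}\theta .$$
In view of (2.2), this proves (i). ∎

## 8. Proof of the second part of Theorem 3

For $I\in\{1,2,4\}$, put
$$p_I:=x^5(y^I+x),\qquad q_I:=x(y^I+x^5).$$
The map $(x,y)\mapsto(x,x^{4/I}y)$ is an automorphism of $\{x\ne0\}$ and pulls $q_I$ back to $p_I$. So it identifies the two affine Milnor fibrations. Both polynomials are weighted homogeneous with positive weights, hence $\mathrm{Sp}_{p_I}=\mathrm{Sp}_{q_I}$. Note that $q_I$ has an isolated singularity.

Fix a line $L\subset\mathbb P^2$. For $e\gg0$, choose reduced curves $C,C'$ of degree $e$ as follows.

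- $C$ is smooth along $L$ and has contact orders $4,1,1$ with $L$ at three given points. Outside $L$ it has three singular points, of types $q_2,q_2,q_2$.
- $C'$ is smooth along $L$ and has contact orders $2,2,2$ with $L$ at three given points. Outside $L$ it has three singular points, of types $q_4,q_1,q_1$.
- Each curve is smooth elsewhere and meets $L$ transversally at $e-6$ further points.

To construct them, prescribe sufficiently high jets at the six points up to a common scalar. For large $e$, the resulting linear system has no other base points. Finite determinacy and Bertini's theorem give the stated properties.

Set $Z:=5L+C$ and $Z':=5L+C'$. At a point of contact order $I$, the germ is of type $p_I$, and $I_B=I$ for the branch $B$ of $L$.

Both curves have $e-3$ special points on $L$. The lists of local spectra at all their special points coincide, since $\mathrm{Sp}_{p_I}=\mathrm{Sp}_{q_I}$. So they are numerically isospectral. On the other hand, Corollary 1 gives
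$$\mathrm{Sp}_Z-\mathrm{Sp}_{Z'}=(1-t)\sum_{j=1}^4\Bigl(\bigl\{\tfrac{4j}5\bigr\}+2\bigl\{\tfrac j5\bigr\}-3\bigl\{\tfrac{2j}5\bigr\}\Bigr)t^{j/5}=(1-t)(t^{3/5}-t^{2/5}).$$
By Theorem 1, $n_{f,i/d}-n_{f',i/d}=1$ whenever $\frac25<\frac id\le\frac35$. This proves (ii). ∎

## 9. Proof of the third part of Theorem 3

Consider the following polynomial on $\mathbb C^{17}$:
$$G:=x^2y^4+xz^2+\sum_{j=1}^7u_jv_j .$$
The singular set of $\{G=0\}$ is the union of the $x$-axis and the $y$-axis, with ideal $\mathfrak a:=(xy,z,u,v)$. Along each punctured axis, $G$ has the form $w_1^4+w_2^2+\dots+w_{16}^2$ in suitable local coordinates. For $x\ne0$ this is clear. For $y\ne0$ it follows by completing the square in $x$.

Define $f$ and $f'$ by substituting general forms on $\mathbb P^{18}$ for the variables. Their degrees are given in the table, with $\deg v_j=48-\deg u_j$.

| | $d_x$ | $d_y$ | $d_z$ | $\deg u_1,\dots,\deg u_7$ |
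|---|---|---|---|---|
| $f$ | 8 | 8 | 20 | 9, 9, 15, 15, 24, 24, 24 |
| $f'$ | 12 | 6 | 18 | 8, 12, 12, 18, 18, 22, 22 |

Both polynomials are homogeneous of degree $48$. In both rows, the seventeen degrees have sum $372$, sum of squares $9816$, and product
$$\Pi=2^{26}\,3^{16}\,5^3\,11^2\,13^2 .$$
In both rows we also have $1/d_x+1/d_y=1/4$. However, $d_xd_y$ is $64$ in the first row and $72$ in the second. Put $K:=372-19$ and $Q:=9816-19$.

**The hypersurfaces are numerically equisingular.** On each affine chart, the map to $\mathbb C^{17}$ given by general forms is transversal to the origin, to the punctured axes, and to the smooth part of $\{G=0\}$. Thus $\Sigma$ is the complete intersection defined by $\mathfrak a$. It is a union of two smooth surfaces meeting along a smooth curve $D$. There are exactly two analytic types of singular points, one on $\Sigma\setminus D$ and one on $D$, and they are the same for $f$ and $f'$.

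The curve $D$ has degree $\Pi$ and Euler number $-K\Pi$. Each component of $\Sigma$ is obtained by omitting from the equations of $D$ one equation, of degree $e\in\{d_x,d_y\}$. With $H$ the hyperplane class, this component has $c_1=-(K-e)H$ and $c_1^2-2c_2=-(Q-e^2)H^2$. Its degree, the Euler number of its hyperplane section, and its Euler number are therefore
$$\frac\Pi e,\qquad\Pi-\frac\Pi e(K+1),\qquad\frac\Pi{2e}(K^2+Q)-K\Pi .$$
The sums over the two components depend only on $\Pi$, $K$, $Q$ and $1/d_x+1/d_y$. So $\chi(\Sigma\cap Y_k)$ and $\chi(D\cap Y_k)$ agree for $f$ and $f'$ for every $k$, and (4) holds.

**The spectra differ.** We first compute the microlocal $V$-filtration $\widetilde V$ of $G$ near its first jump.

For exponents $s<1$, the multiplier ideals of $x^2y^4+xz^2$ are those of the ideal $(x^2y^4,xz^2)$. Indeed, up to the torus action this polynomial is a general linear combination of the generators. By Howald's theorem (see [La, §§9.2–9.3]), the monomial $x^iy^jz^k$ belongs to the multiplier ideal if and only if
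$$s<\max\{a+a'\mid a,a'\ge0,\ 2a+a'\le i+1,\ 4a\le j+1,\ 2a'\le k+1\}.$$
This maximum is $\frac34$ for all $x^i$ and $y^j$, and it is $1$ for $xy$ and $z$. So the multiplier ideal is trivial for $s<\frac34$, and equals $(xy,z)$ for $\frac34\le s<1$.

Below $1$, the filtration $\widetilde V$ is the left-continuous version of the multiplier filtration. For a sum of functions in separate variables, we have
$$\widetilde V^\alpha\mathcal O=\sum_{\alpha_1+\alpha_2=\alpha}\widetilde V^{\alpha_1}\mathcal O\boxtimes\widetilde V^{\alpha_2}\mathcal O,$$
see [MSS2, §2.1 and Theorem 2.2]. For $\sum u_jv_j$, the ideal $\widetilde V^\alpha\mathcal O$ is trivial for $\alpha\le7$, and equals $(u,v)$ for $7<\alpha\le8$. For $G$ we get
$$\widetilde V^\alpha\mathcal O=\mathcal O\quad(\alpha\le\tfrac{31}4),\qquad\widetilde V^\alpha\mathcal O=\mathfrak a\quad(\tfrac{31}4<\alpha<8).\tag{9.1}$$
By the local product structure, the same holds for $Z$, with $\mathfrak a$ replaced by $\mathcal I_\Sigma$.

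Take $\beta:=\frac{37}{48}$, so that $7+\beta=\frac{373}{48}\in(\frac{31}4,8)$. Let $\mathcal M$ be the regular meromorphic extension of $L_\beta$. Its Hodge filtration is given by the Hodge ideals:
$$F_p\mathcal M=I_p(\beta Z)\otimes\mathcal O_Y(37+48p).$$
By [MP, Theorem A′], we have $I_p(\beta Z)+\mathcal I_Z=\widetilde V^{p+\beta}\mathcal O_Y+\mathcal I_Z$. Hence $I_p(\beta Z)=\mathcal O_Y$ for $p\le6$. The inclusion $F_6\subset F_7$ then gives $\mathcal I_Z\subset I_7(\beta Z)$, so $I_7(\beta Z)=\mathcal I_\Sigma$ by (9.1).

By (1.2) and the strictness of the filtered de Rham cohomology,
$$n_{f,7+\beta}=\sum_{j=0}^7(-1)^j\chi\bigl(\Omega_Y^{18-j}\otimes\mathrm{Gr}^F_{7-j}\mathcal M\bigr).$$
For a smooth hypersurface all Hodge ideals are trivial, and this sum is $\gamma_{373}$. Only the term $j=0$ differs from the smooth case, so
$$n_{f,\frac{373}{48}}=\gamma_{373}-\chi\bigl(\mathcal O_\Sigma(354)\bigr).$$
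The Hilbert polynomial of the complete intersection $\Sigma$ is
$$\chi\bigl(\mathcal O_\Sigma(m)\bigr)=\frac\Pi4\Bigl(\frac12\bigl(m-\tfrac K2\bigr)^2+\frac{Q+2d_xd_y}{24}\Bigr).$$
Therefore $n_{f,373/48}-n_{f',373/48}=\Pi/6\ne0$. The proof of Theorem 3 is now complete. ∎

# Part 3. Explicit computations

In each example below, the outcome can be compared with an independently known result.

## 10. Example I

Let $f=x^4y^2z(x+y)(x+y+z)$, so that $d=9$. The reduced curve has two triple points and four double points. Corollary 1 gives
$$\begin{aligned}\mathrm{Sp}_Z={}&t^{3/7}+t^{5/7}+t^{6/7}+t^{8/7}+t^{9/7}+t^{11/7}+t^{2/3}+t^{4/3}+8t\\&+(t^{1/4}+2t^{1/2}+t^{3/4})(1+\omega+t).\end{aligned}$$
By (1), the numbers $n_{f,i/9}$ for $i\in[1,26]$ are
$$\begin{aligned}&0,0,0,0,0,1,0,1,4,\\&0,1,1,1,1,0,1,0,-4,\\&1,0,0,0,0,0,0,0.\end{aligned}$$
This agrees with [JSY, §12].

## 11. Example II

Let $f=z\,p(x,y)+w\,q(x,y)$ with $p,q$ general binary quartics. Then $d=5$ and $\Sigma$ is a line. The transversal singularity is an ordinary fourfold point, with spectrum
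$$\sigma=t^{1/2}+2t^{3/4}+3t+2t^{5/4}+t^{3/2}.$$
Two of the four tangent directions collide at six points of $\Sigma$. At each of them, $\kappa_{B,E,J}=\frac12$ for the colliding pair $J$ and for its complement. Corollary 2 gives $\delta_{1/2}=-\delta_{3/2}=\frac12$, and the other parabolic degrees vanish.

At these six points the local spectrum is $-t(t^{3/4}+2t+t^{5/4}+t^{3/2})$. The nonzero $\varepsilon_{B,\alpha}$ are $\frac14,\frac12,\frac34$, for $\alpha=\frac34,1,\frac54$ respectively. Theorem 2 gives
$$\mathrm{Sp}_Z=3t+4(t^{5/4}+t^{3/2}+t^{7/4})+\omega\sigma,$$
and (1) yields $\mathrm{Sp}_f=t^2$. This is correct, since $F_f$ is an affine line bundle over $\mathbb C^2\setminus\{0\}$. In particular, the last term of (2) cannot be dropped.

## 12. Example III

Let $Z$ be a quartic surface whose singularities are an ordinary double line with four pinch points, and $\nu$ nodes. Theorem 2 gives
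$$\mathrm{Sp}_Z=2t+(4+\nu)t^{3/2}+t^2+t\omega,$$
so that $n_{f,7/4}=8-\nu$ by (1).

The number $\mathbf e(-7/4)$ is not a local monodromy eigenvalue at any point of $Z$. So the corresponding eigenspace of the vanishing cycles of $f$ is supported at the origin, and by perversity it lies in the middle degree. Hence $n_{f,7/4}\ge0$, that is, $\nu\le8$. This is the classical bound, attained by Plücker's quartic.
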